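\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ssi}{\mathsf{S}_{\mathrm{s.i.}}}
\newcommand{\Sbe}{\mathsf{S}_{\mathrm{be}}}
\newcommand{\ulab}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}

\title{An elementary solution of the infinite-dimensional stochastic differential equations for Bessel random point fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Honda and Osada on strong existence and pathwise uniqueness for infinitely many Brownian particles on the half-line with logarithmic repulsion. The proof rests on It\^o's formula and an $\ell^1$ stability estimate. It applies to every initial configuration at which the drift is defined, and it shows that the Bessel random point field is reversible.
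\end{abstract}

\section{Introduction}\label{s:1}

For $\alpha>-1$, let $\mu_\alpha$ be the Bessel random point field, that is, the determinantal random point field on $[0,\infty)$ with kernel
\begin{equation}\label{e:kernel}
\mathsf K_\alpha(x,y)=\frac14\int_0^1J_\alpha(\sqrt{tx})\,J_\alpha(\sqrt{ty})\,dt .
\end{equation}
It is the hard-edge limit of the Laguerre ensembles $\mu_\alpha^n$, whose $n$ points have density proportional to
\begin{equation}\label{e:lag}
\sigma^n(x)=\prod_{i=1}^n x_i^\alpha e^{-x_i/4n}\prod_{i<j}(x_i-x_j)^2 .
\end{equation}
The diffusion with drift $\frac12\nabla\log\sigma^n$ leads formally, as $n\to\infty$, to the infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{e:isde}
dX^i_t=dB^i_t+b_i(X_t)\,dt\quad(i\in\N),\qquad
b_i(x)=\frac{\alpha}{2x_i}+\sum_{j\ne i}\frac1{x_i-x_j}.
\end{equation}
For $\alpha\ge1$, Honda and Osada \cite{HO} proved that \eqref{e:isde} has a strong solution from $\mu_\alpha$-almost every configuration, and that it is unique under an absolute continuity condition. Our aim is to prove their theorem directly from the equation.

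\medskip

The proof in \cite{HO} starts from Hilb-type asymptotics of Laguerre polynomials, which yield the logarithmic derivative and the quasi-Gibbs property of $\mu_\alpha$. Capacity estimates and Osada's Dirichlet form theory \cite{O10,O12,O13} then give a weak solution. Strong existence and uniqueness come from the theory of Osada and Tanemura \cite{OT}, together with the tail triviality of $\mu_\alpha$ \cite{OO}. Later work gave other approaches to the two static inputs \cite{Bu,BDO} and refined the general theory \cite{KOT}. Kawamoto and Osada \cite{KO} proved convergence of the finite systems, taking uniqueness as an input. All the proofs of the theorem that we know use this general theory.

Direct methods exist for related equations. Tsai \cite{Ts} solved the bulk Dyson model within a class of regular paths by exploiting a monotonicity of the gaps, and Assiotis and Li \cite{AL} extended his approach. Assiotis and Mirsajjadi \cite{AM} used intertwinings to construct weak solutions of a different hard-edge ISDE from all configurations at which its drift is defined. They excluded collisions with Lyapunov functions built from characteristic polynomials.

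Our proof is organized around the single function $F(x)=\sum_i(1+x_i)^{-1}$. The singular terms cancel in the drift of $F$; this is the classical Burgers identity for the Stieltjes transform \cite{RS}. Moreover, the coordinatewise minimum of two solutions is a supersolution, by the monotonicity that underlies the comparison principle for Dyson's model \cite[Lemma 4.3.6]{AGZ}. Combining these facts in the manner of Crandall and Tartar \cite{CT}, we obtain a Gronwall inequality for the distance
\[
2F(x\wedge y)-F(x)-F(y)
\]
in which no gap between particles appears. This inequality gives convergence of the finite systems, uniqueness, the strong Markov property and reversibility. To exclude collisions we use a variant of the idea of \cite{AM}, namely the derivative of the characteristic polynomial at one of its zeros.

Besides standard stochastic calculus, the proof of the main theorems quotes only two classical facts about $\mu_\alpha$, stated at the beginning of Section~\ref{s:3}. It needs no Dirichlet forms, capacities, tail $\sigma$-fields or global estimates of Laguerre polynomials.

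\medskip

Section~\ref{s:2} states the main theorems and the two estimates behind them. Section~\ref{s:3} derives the theorems from these estimates, which are proved in Sections~\ref{s:4} and~\ref{s:5}. The Appendix, which is not used elsewhere, recovers the logarithmic derivative and the quasi-Gibbs property.

\section{Set up and main results}\label{s:2}

Let $\mathsf S$ be the space of locally finite configurations on $[0,\infty)$ with the vague topology, and let $\Ssi$ be the set of infinite configurations without multiple points. We write $\ulab(s)=\sum_i\delta_{s_i}$ for a sequence $s=(s_i)$. The drifts $b_i$ are all defined precisely on
\[
\Sbe=\Big\{\sum_i\delta_{s_i}\in\Ssi\ ;\ s_i>0\text{ for all }i,\ \ \sum_i\frac1{s_i}<\infty\Big\}.
\]

\begin{dfn}\label{d:sol}
Let $B=(B^i)_{i\in\N}$ be a sequence of independent $(\mathcal F_t)$-Brownian motions. A (weak) solution of \eqref{e:isde} is a continuous adapted $[0,\infty)^\N$-valued process $X$ such that, almost surely, $\ulab(X_t)\in\Ssi$ for all $t$, each $b_i(X_t)$ is defined for a.e.\ $t$ and locally integrable, and \eqref{e:isde} holds in integrated form.
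\end{dfn}

\begin{thm}\label{t:1}
Let $1\le\alpha<\infty$. Then $\mu_\alpha(\Sbe)=1$, and the following hold.
\begin{enumerate}
\item[\rm(1)] For every $s\in\ulab^{-1}(\Sbe)$ and every $B$, there is a solution $X$ of \eqref{e:isde} with $X_0=s$ and
\[
P(\ulab(X_t)\in\Sbe\text{ for all }t\ge0)=1 .
\]
\item[\rm(2)] There is a Borel non-anticipating map $\Phi$ such that every solution starting at $s\in\ulab^{-1}(\Sbe)$ equals $\Phi(s,B)$ a.s. Thus every solution is strong, and pathwise uniqueness holds.
\item[\rm(3)] The process $\ulab(X_t)$ is reversible with respect to $\mu_\alpha$. In particular, if $\ulab(X_0)$ has law $\mu_\alpha$, then so does $\ulab(X_t)$ for every $t$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:2}
Let $1\le\alpha<\infty$. The laws of the solutions in Theorem~\ref{t:1} form a diffusion, that is, a continuous strong Markov family, on $\ulab^{-1}(\Sbe)$.
\end{thm}

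\begin{rem}
These statements contain \cite[Theorems 2.1 and 2.2]{HO}. There the set of initial states is not explicit, and (2) is asserted for almost every $s$, among solutions whose one-time laws under the initial law $\mu_\alpha$ are absolutely continuous with respect to $\mu_\alpha$. Our solution has this property by (3), but (2) does not assume it. The requirement $\ulab(X_t)\in\Ssi$ in Definition~\ref{d:sol} is also imposed, in condition (SIN), by the uniqueness theory \cite{OT} on which \cite{HO} relies.
\end{rem}

We now state the two estimates, with $\alpha\ge1$ throughout. For $N\in\N$ let $W_N=\{0<x_1<\dots<x_N<\infty\}$, and put $x_i=\infty$ for $i>N$, with $1/\infty=0$. Let $W_\infty$ be the set of increasing sequences in $\ulab^{-1}(\Sbe)$. For $a\ge1$ set
\begin{gather*}
f_a(u)=\frac1{a+u},\qquad F_a(x)=\sum_if_a(x_i),\qquad f=f_1,\qquad F=F_1,\\
G(x)=\sum_i\frac1{x_i},\qquad d(x,y)=\sum_i|f(x_i)-f(y_i)| .
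\end{gather*}
For $N\in\N$ and $\eps\ge0$, consider the equation in $W_N$
\begin{equation}\tag{$E_{N,\eps}$}
dY^i_t=dB^i_t+\{b_i(Y_t)-\eps\}\,dt\qquad(1\le i\le N).
\end{equation}
Its drift is smooth, so it can be solved uniquely, path by path, until the solution leaves every compact subset of $W_N$. By a solution of $(E_{\infty,0})$ we mean a solution of \eqref{e:isde} labeled in increasing order.

\begin{thm}\label{t:3}
Let $N\in\N$ and $N\le M\le\infty$. Let $X$ solve $(E_{M,0})$ and $Y$ solve $(E_{N,\eps})$ for all time, with the same $B$ and possibly random initial values. Then $F(X_t)$ is a.s.\ finite and continuous in $t$, and for $K,T>0$ and $0<\delta\le1$,
\begin{equation}\label{e:stab}
P\Big(\sup_{t\le T}d(X_t,Y_t)\ge\delta,\ \sup_{t\le T}F(X_t)<K\Big)
\le\frac{e^{3(K+1)T}}{\delta}\Big(E[d(X_0,Y_0)\wedge1]+\eps\Big).
\end{equation}
\end{thm}

\begin{thm}\label{t:4}
Let $s\in W_\infty$. The solution $X^N$ of $(E_{N,0})$ starting at $(s_1,\dots,s_N)$ exists for all time. For each $T>0$ and $i\in\N$, the random variables
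\begin{equation}\label{e:tight}
A_{N,i}=\sup_{t\le T}\Big\{F(X^N_t)+X^{N,i}_t+\frac1{X^{N,1}_t}+\frac1{X^{N,i+1}_t-X^{N,i}_t}\Big\},\qquad N\ge i,
\end{equation}
form a tight family.
\end{thm}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:3}

In this section we take Theorems~\ref{t:3} and~\ref{t:4} for granted. We quote two facts, valid for $\alpha>-1$.

\medskip
\noindent\textbf{(A.1)} $\mu^n_\alpha\to\mu_\alpha$ weakly on $\mathsf S$. This is the hard-edge limit \cite[Section 7.2]{Fo}.

\noindent\textbf{(A.2)} $\mu_\alpha$-a.e.\ configuration lies in $\Ssi$ and has no point at a given location. This holds because $\mu_\alpha$ has correlation functions with respect to the Lebesgue measure and $\mathsf K_\alpha$ has infinite trace \cite[Theorem 4]{So}.
\medskip

We first strengthen (A.1) to convergence in the metric $d$. The tool is the first loop equation of the Laguerre ensemble (see e.g.\ \cite{FRW}), which we derive.

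\begin{lem}\label{l:lag}
Let $\alpha>-1$. There are increasingly labeled samples $\xi^n$ of $\mu_\alpha^n$ and $\xi$ of $\mu_\alpha$, on one probability space, such that $E[F(\xi)]<\infty$ and $d(\xi^n,\xi)\to0$ in probability. In particular, $\mu_\alpha(\Sbe)=1$.
\end{lem}

\begin{proof}
By (A.1) and Skorokhod's representation, we may assume that $\xi^n_i\to\xi_i$ a.s.\ for each $i$. Let $v(u)=u/(a+u)$. Since $v(u)-v(w)=a(u-w)f_a(u)f_a(w)$, we have
\[
\sum_i\partial_i\{v(x_i)\sigma^n(x)\}
=\Big\{aF_a(x)^2+\alpha F_a(x)-\frac1{4n}\sum_iv(x_i)\Big\}\sigma^n(x).
\]
The left-hand side integrates to zero over $(0,\infty)^n$, because $u^\alpha v(u)\to0$ as $u\to0$. As $v\le1$,
\[
aE[F_a(\xi^n)^2]+\alpha E[F_a(\xi^n)]\le\tfrac14 .
\]
Thus $q=E[F_a(\xi^n)]$ satisfies $aq^2-q\le\frac14$, whence $q\le2/\sqrt a$. By Fatou's lemma, $E[F_a(\xi)]\le2/\sqrt a$ as well. With (A.2), this gives $\mu_\alpha(\Sbe)=1$.

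Take a continuous, compactly supported $\varphi$ with $0\le\varphi\le f$ and $\varphi=f$ on $[0,a]$. Then $f-\varphi\le2f_a$, so
\[
d(\xi^n,\xi)\le\sum_i|\varphi(\xi^n_i)-\varphi(\xi_i)|+2F_a(\xi^n)+2F_a(\xi).
\]
The sum tends to zero a.s., and the remaining terms have total mean at most $8/\sqrt a$. Let $a\to\infty$.
\end{proof}

A solution keeps the initial order of its particles. After permuting the coordinates of $X$ and $B$, we may therefore assume that $s\in W_\infty$.

\begin{proof}[Proof of Theorem \ref{t:1} {\rm(1)}]
For $N\le M<\infty$, Theorem~\ref{t:3} gives
\[
P\Big(\sup_{t\le T}d(X^M_t,X^N_t)\ge\delta\Big)
\le P(A_{M,1}\ge K)+\frac{e^{3(K+1)T}}\delta\sum_{i>N}f(s_i).
\]
By Theorem~\ref{t:4}, the processes $(f(X^{N,i}))_{i\in\N}$ are therefore Cauchy in probability in $C([0,T];\ell^1)$ for every $T$. Pass to a subsequence that converges a.s.\ for every $T$, and write the limit as $(f(X^i))_{i\in\N}$ with $X^i_t\in[0,\infty]$.

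Tightness and Fatou's lemma give $\liminf_NA_{N,i}<\infty$ a.s.\ along this subsequence. Hence the $X^i_t$ are finite, positive and strictly ordered at all times. Since $F(X_t)<\infty$, we have $X_t\in W_\infty$ for all $t$. In the coordinates $u_j=f(x_j)$,
\[
b_i=\frac{\alpha u_i}{2(1-u_i)}+\sum_{j\ne i}\frac{u_iu_j}{u_j-u_i},
\]
which is $\ell^1$-continuous on the set of non-increasing summable sequences with $1>u_1>\dots>u_{i+1}$. Thus $b_i(X^N_t)\to b_i(X_t)$ locally uniformly in $t$, and $X$ solves \eqref{e:isde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1} {\rm(2)} and Theorem \ref{t:2}]
Write $X^N=\Phi^N(s,B)$, where $\Phi^N$ is the pathwise solution map of $(E_{N,0})$, set equal to $\infty$ after the lifetime. Let $N_k(s)$ be the least $N\ge1$ with $\sum_{i>N}f(s_i)\le4^{-k}$. Define, coordinatewise,
\[
\Phi_t(s,B)=\limsup_{k\to\infty}\Phi^{N_k(s)}_t(s,B).
\]
This map is Borel and non-anticipating. Let $X$ be any solution with $X_0\in W_\infty$, possibly random. Applying Theorem~\ref{t:3} conditionally on the value of $N_k(X_0)$, we obtain
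\[
P\Big(\sup_{t\le T}d\big(X_t,\Phi^{N_k(X_0)}_t(X_0,B)\big)\ge2^{-k},\ \sup_{t\le T}F(X_t)<K\Big)\le e^{3(K+1)T}2^{-k}.
\]
Since $K$ and $T$ are arbitrary, the Borel--Cantelli lemma gives $X=\Phi(X_0,B)$ a.s. This proves (2).

Let $\tau$ be a finite stopping time. Then $X_{\tau+\cdot}$ is a solution starting at $X_\tau\in W_\infty$ and driven by $B'=B_{\tau+\cdot}-B_\tau$, which is independent of $\mathcal F_\tau$. Hence $X_{\tau+\cdot}=\Phi(X_\tau,B')$, and the strong Markov property follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1} {\rm(3)}]
Take $\xi^n$ and $\xi$ as in Lemma~\ref{l:lag}, independent of $B$. Let $X=\Phi(\xi,B)$, and let $Y^n$ solve $(E_{n,1/8n})$ with $Y^n_0=\xi^n$. By Theorem~\ref{t:4} and Girsanov's theorem for a constant drift, $Y^n$ exists for all time. Its drift is $\frac12\nabla\log\sigma^n$, so it is a conservative gradient diffusion started in its reversible law. Hence $(Y^n_0,Y^n_t)$ and $(Y^n_t,Y^n_0)$ have the same law. By Theorem~\ref{t:3} and Lemma~\ref{l:lag}, $d(X_t,Y^n_t)\to0$ in probability for each $t\ge0$. Therefore $(X_0,X_t)$ and $(X_t,X_0)$ have the same law.
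\end{proof}

\section{The minimum of two solutions and proof of Theorem \ref{t:3}}\label{s:4}

Let $L=\sum_i(\frac12\partial_i^2+b_i\partial_i)$. Grouping the interaction terms in pairs, we have on $W_N$
\begin{equation}\label{e:sym}
L\sum_i\varphi(x_i)=\sum_i\Big\{\frac{\varphi''(x_i)}2+\frac{\alpha\varphi'(x_i)}{2x_i}\Big\}
+\sum_{i<j}\frac{\varphi'(x_i)-\varphi'(x_j)}{x_i-x_j}.
\end{equation}
For $\varphi=f_a$, the pair term is $f_a(x_i)f_a(x_j)\{f_a(x_i)+f_a(x_j)\}$. Hence
\begin{equation}\label{e:LF}
LF_a(x)=F_a(x)\sum_if_a(x_i)^2-\frac\alpha2\sum_i\frac{f_a(x_i)^2}{x_i}.
\end{equation}
Let $\Lambda(x)$ denote the right-hand side for $a=1$. It also makes sense on $W_\infty$.

Let $z$ and $x$ be finite or infinite ordered configurations with $z_j\le x_j$ for all $j$. The proof depends on two inequalities:
\begin{gather}
b_i(z)\le b_i(x)\quad\text{if }z_i=x_i<\infty,\label{e:mono}\\
\Lambda(z)-\Lambda(x)\le3F(z)\{F(z)-F(x)\}.\label{e:lip}
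\end{gather}
The first holds because $u\mapsto1/(x_i-u)$ increases on each side of $x_i$. For the second, the term containing $\alpha$ has the favorable sign, since $f(u)^2/u$ decreases. It remains to note that $Q(x)=\sum_if(x_i)^2$ satisfies $Q\le F$ and $Q(z)-Q(x)\le2\{F(z)-F(x)\}$.

The next two lemmas justify It\^o's formula for $F$ when there are infinitely many particles.

\begin{lem}\label{l:apriori}
Every solution $X$ of $(E_{\infty,0})$ satisfies, a.s.\ for all $T$,
\begin{equation}\label{e:apriori}
\int_0^T\frac{dt}{X^1_t}<\infty,\qquad\sum_i\sup_{t\le T}f(X^i_t)<\infty .
\end{equation}
\end{lem}

\begin{proof}
The two positive terms of $b_2(X_t)$ are continuous in $t$, so $\sum_{j>2}1/(X^j_t-X^2_t)$ is locally integrable. Hence so is $\sum_{j>1}1/(X^j_t-X^1_t)$. The integrability of $b_1(X_t)$ now gives that of $1/X^1_t$, and thus that of $G(X_t)$.

We argue path by path. Choose $T'\in[T,T+1]$ with $F(X_{T'})<\infty$. We have $\sum_{i\le n}b_i\le\frac\alpha2G$, because the forces among the first $n$ particles cancel and the other particles push them to the left. Therefore, for $t\le T$,
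\[
\frac12X^{\lceil n/2\rceil}_{T'}\le\frac1n\sum_{i\le n}X^i_{T'}\le\frac1n\sum_{i\le n}X^i_t+C\le X^n_t+C,
\]
where
\[
C=\sup_n\frac2n\sum_{i\le n}\sup_{t\le T+1}|B^i_t|+\frac\alpha2\int_0^{T+1}G(X_t)\,dt
\]
is finite by the law of large numbers. It follows that $\sup_{t\le T}f(X^n_t)\le(2+2C)f(X^{\lceil n/2\rceil}_{T'})$, which is summable in $n$.
\end{proof}

\begin{lem}\label{l:ito}
Let $0\le Z^1<Z^2<\cdots$ be finitely or infinitely many continuous adapted processes that satisfy \eqref{e:apriori} and $dZ^i=dB^i+\beta^i\,dt$. Set $\mathcal M^Z_t=\sum_i\int_0^tf'(Z^i_u)\,dB^i_u$. If $\beta^i\ge b_i(Z)-\eps$ for all $i$ and a.e.\ $t$, then
\[
F(Z_t)\le F(Z_0)+\mathcal M^Z_t+\int_0^t\{\Lambda(Z_u)+\eps F(Z_u)\}\,du .
\]
If instead $\beta^i\le b_i(Z)$, the reverse inequality holds with $\eps=0$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$, the function $\varphi_R(u)=f(u)\chi(u/R)$ satisfies $0\le-\varphi_R'\le cf^2$ and $|\varphi_R''|\le cf''$, with $c$ independent of $R$. By \eqref{e:apriori}, only finitely many particles visit its support before time $t$.

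Apply It\^o's formula to $\sum_i\varphi_R(Z^i)$, bound $\varphi_R'(Z^i)\beta^i$ by the hypothesis, and group the absolutely convergent sum as in \eqref{e:sym}. Each term is at most $c$ times the corresponding term for $f$ in absolute value. These majorants add up to at most a constant times $F(Z)^2+F(Z)/Z^1+\eps F(Z)$, which is integrable on $[0,t]$. We let $R\to\infty$ by dominated convergence, and use $\sum_i|f'(Z^i)|\le F(Z)$ in the term with $\eps$. The stochastic integrals converge in probability, because $\int_0^t\sum_i(\varphi_R'-f')^2(Z^i_u)\,du\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Let $Z^i=X^i\wedge Y^i$. By Lemma~\ref{l:apriori}, which is needed only if $M=\infty$, the processes $X$, $Y$ and $Z$ satisfy \eqref{e:apriori}. In particular, $F(X)$, $F(Y)$ and $F(Z)$ are finite and continuous, and so is
\[
D:=d(X,Y)=2F(Z)-F(X)-F(Y).
\]
For $i\le N$, the difference $X^i-Y^i$ is absolutely continuous, and for $i>N$ we have $Z^i=X^i$. Hence $dZ^i=dB^i+\beta^i\,dt$, where $\beta^i=b_i(Y)-\eps$ when $Y^i<X^i$, and $\beta^i=b_i(X)$ otherwise. In both cases, \eqref{e:mono} gives $\beta^i\ge b_i(Z)-\eps$.

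Apply the first part of Lemma~\ref{l:ito} to $Z$ and the second to $X$ and $Y$. By \eqref{e:lip}, $2\Lambda(Z)-\Lambda(X)-\Lambda(Y)\le3F(Z)D$. Therefore
\[
D_t\le D_0+\big(2\mathcal M^Z_t-\mathcal M^X_t-\mathcal M^Y_t\big)+3\int_0^tF(Z_u)(D_u+\eps)\,du .
\]
Let $\tau$ be the first time at which $D\ge\delta$ or $F(X)\ge K$. Before $\tau$ we have $F(Z)\le F(X)+D\le K+1$. This also bounds the growth rates of the three quadratic variations, so the stopped local martingales have mean zero. Since $\tau=0$ on $\{D_0\ge\delta\}$, the function $g(t)=E[D_{t\wedge\tau}\wedge1]+\eps$ satisfies
\[
g(t)\le g(0)+3(K+1)\int_0^tg(u)\,du .
\]
On the event in \eqref{e:stab}, $D_{T\wedge\tau}\ge\delta$. The inequalities of Gronwall and Markov finish the proof.
\end{proof}

\section{Finite particle systems and proof of Theorem \ref{t:4}}\label{s:5}

Fix $T$, and let $\zeta_N$ be the lifetime of $X^N$ in $W_N$. For a function $H$, write $H^*=\sup_{t<T\wedge\zeta_N}H(X^N_t)$. We call $H$ \emph{tight} if $\sup_NP(H^*>\lambda)\to0$ as $\lambda\to\infty$. It suffices to show that the four terms in \eqref{e:tight} are tight in this sense. Indeed, each $X^N$ then stays a.s.\ in a compact subset of $W_N$ before $T\wedge\zeta_N$, which forces $\zeta_N>T$.

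We use the usual Lyapunov bound. Suppose that $V\ge0$ is $C^2$ on $W_N$, and that $LV\le c$ on a closed set $O\subset W_N$, where $c\ge0$. Then $V(X^N_t)+c(T-t)$ is a nonnegative local supermartingale until $X^N$ leaves $O$. Hence
\begin{equation}\label{e:lyap}
P\big(V^*>\lambda,\ X^N_t\in O\text{ for all }t<T\wedge\zeta_N\big)\le\frac{V(X^N_0)+cT}\lambda .
\end{equation}

\begin{lem}\label{l:F}
The function $F$ is tight, and so is each $x_n$ over $N\ge n$.
\end{lem}

\begin{proof}
By \eqref{e:LF}, $LF_a\le F_a^3$. So $e^{-t}F_a(X^N_t)$ is a local supermartingale until $F_a$ reaches $1$. Since $F\le aF_a$,
\[
P(F^*>a)\le P(F_a^*>1)\le e^TF_a(s),
\]
which tends to zero as $a\to\infty$. Next, let $r_n=(x_1^2+\dots+x_n^2)^{1/2}$. Then
\begin{equation}\label{e:rad}
Lr_n^2=n(n+\alpha)-2\sum_{i\le n<j}\frac{x_i}{x_j-x_i}\le n(n+\alpha),
\end{equation}
and \eqref{e:lyap} shows that $r_n^2$ is tight.
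\end{proof}

The next proof is a uniform version of the familiar comparison of the radius of a cluster with a Bessel process.

\begin{lem}\label{l:origin}
The function $1/x_1$ is tight. Hence so is $G\le(1+1/x_1)F$.
\end{lem}

\begin{proof}
Fix $K$, and set
\[
p_n(\eta)=\sup_NP\Big(F^*\le K,\ \inf_{t<T\wedge\zeta_N}X^{N,n}_t<\eta\Big).
\]
By Lemma~\ref{l:F}, it is enough to show that $p_1(0+)=0$. We prove $p_n(0+)=0$ by downward induction on $n$. It holds for $n\ge2K$, because then $nf(x_n)\le F\le K$ implies $x_n\ge1$.

Suppose that $p_{n+1}(0+)=0$. Fix $\delta>0$, and let $O=\{F\le K,\ x_{n+1}\ge2\delta\}$. On $O\cap\{r_n<\delta\}$ we have $1/(x_j-x_i)\le(2+1/\delta)f(x_j)$ for $i\le n<j$. Since $|\nabla r_n|=1$ and $n(n+\alpha)\ge2$, the identity \eqref{e:rad} gives, on this set,
\[
Lr_n\ge\frac1{2r_n}-c,\qquad c=nK(2+1/\delta).
\]
This is where $\alpha\ge1$ is needed. Let
\[
\psi(r)=\int_r^\infty(\delta^2-u^2)_+^2\,e^{2cu}\,\frac{du}u .
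\]
Then $\psi$ is $C^2$ and non-increasing, vanishes for $r\ge\delta$, and has $\psi(0+)=\infty$. On $O$,
\[
L\psi(r_n)\le\frac{\psi''(r_n)}2+\psi'(r_n)\Big(\frac1{2r_n}-c\Big)
=2(\delta^2-r_n^2)_+\,e^{2cr_n}\le2\delta^2e^{2c\delta}.
\]
Since $r_n\le\sqrt n\,x_n$, the bound \eqref{e:lyap} yields, for $\sqrt n\,\eta<\delta$,
\[
p_n(\eta)\le p_{n+1}(2\delta)+\frac{\psi(r_n(s))+2\delta^2e^{2c\delta}T}{\psi(\sqrt n\,\eta)} .
\]
Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\begin{lem}\label{l:gap}
For each $i$, the function $1/(x_{i+1}-x_i)$ is tight.
\end{lem}

\begin{proof}
We may assume $N>i$; all indices below are at most $N$. Let
\[
h=\sum_{j\ne i}\log|x_i-x_j|,\qquad v_j=\frac1{x_i-x_j}\quad(j\ne i).
\]
Then $\partial_ih=\sum v_j$, $\partial_jh=-v_j$ and $\frac12\Delta h=-\sum v_j^2$. The last quantity cancels against the contribution to $Lh$ of the forces exerted by particle $i$ on the others. Using $v_j-v_k=(x_j-x_k)v_jv_k$, we find, with $j,k\ne i$ in all sums,
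\begin{align*}
Lh&=\Big(\sum_jv_j\Big)^2-\sum_{j<k}v_jv_k-\frac\alpha2\sum_j\frac1{x_ix_j}\\
&=\frac12\Big(\sum_jv_j\Big)^2+\frac12\sum_jv_j^2-\frac\alpha2\sum_j\frac1{x_ix_j}\ \ge\ -\frac\alpha2G^2 .
\end{align*}
By \eqref{e:sym} and concavity, $L\sum_{j=1}^N\log(1+x_j)\le\frac\alpha2G^2$. Together with \eqref{e:rad}, this shows that
\[
V=\sum_{j=1}^N\log(1+x_j)-h+i\,r_i^2
\qquad\text{satisfies}\qquad LV\le\alpha G^2+i^2(i+\alpha).
\]
Since $\log(x_i-x_j)\le r_i^2$ for $j<i$,
\[
V\ge\sum_{j>i}\log\frac{1+x_j}{x_j-x_i}\ge\log\frac{1+x_{i+1}}{x_{i+1}-x_i}\ge0 .
\]
Moreover, $V(X^N_0)$ is bounded in $N$, because $\log\frac{1+s_j}{s_j-s_i}=O(1/s_j)$ is summable in $j$. Apply \eqref{e:lyap} with $O=\{G\le K\}$. As $G$ is tight, so is $V$, and the lemma follows.
\end{proof}

Lemmas~\ref{l:F}--\ref{l:gap} prove Theorem~\ref{t:4}. The proof of Theorems~\ref{t:1} and~\ref{t:2} is now complete.

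\section{Appendix: The quasi-Gibbs property and the logarithmic derivative}\label{s:6}

Lemma~\ref{l:lag} also gives the two static results \cite[Theorems 2.3 and 2.4]{HO}. The explicit formula in (1) below is due to Bufetov \cite{Bu}. We obtain it by passing to the limit in the finite ensembles, as was done for the sine processes in \cite{DHLM}. Let $\mu_\alpha^{[1]}$ be the reduced Campbell measure, defined by $\int g\,d\mu_\alpha^{[1]}=E\sum_ig(\xi_i,\sum_{j\ne i}\delta_{\xi_j})$.

\begin{thm}
Let $\alpha>-1$.
\begin{enumerate}
\item[\rm(1)] Let $r>0$. Under $\mu_\alpha$, given the points $y_j$ in $[r,\infty)$ and the number $m$ of points in $[0,r)$, these $m$ points have density proportional to
\begin{equation}\label{e:dlr}
\prod_{i=1}^mx_i^\alpha\prod_{i<k}(x_i-x_k)^2\cdot\prod_{i=1}^m\prod_j\Big(1-\frac{x_i}{y_j}\Big)^2 .
\end{equation}
The last double product lies between $\prod_j(1-r/y_j)^{2m}>0$ and $1$. Thus $\mu_\alpha$ is quasi-Gibbs for the potentials $-\alpha\log x$ and $-2\log|x-y|$.
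\item[\rm(2)] The function $\mathsf d(x,\mathsf y)=\alpha/x+\sum_j2/(x-y_j)$ belongs to $L^2(I\times\mathsf S,\mu_\alpha^{[1]})$ for every compact $I\subset(0,\infty)$, and for every bounded $I$ if $\alpha>1$. For $g\in C_0^\infty((0,\infty))\otimes C_b(\mathsf S)$,
\[
\int\mathsf d\,g\,d\mu_\alpha^{[1]}=-\int\partial_xg\,d\mu_\alpha^{[1]} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Gamma$ be the Markov kernel that resamples the points in $[0,r)$ according to \eqref{e:dlr}. Define $\Gamma_n$ in the same way, with the extra factor $\prod_ie^{-x_i/4n}$. By \eqref{e:lag}, $\mu^n_\alpha\Gamma_n=\mu_\alpha^n$.

Along a subsequence, $d(\xi^n,\xi)\to0$ a.s., and $\xi$ has no point at $r$. So the numbers of points in $[0,r)$ eventually agree, and the products $\prod_j(1-x/y_j)^2$ converge uniformly for $x\in[0,r]$. Hence $\Gamma_nH(\ulab(\xi^n))\to\Gamma H(\ulab(\xi))$ for $H\in C_b(\mathsf S)$, and $\mu_\alpha\Gamma=\mu_\alpha$. Since $\Gamma$ preserves $m$ and the $y_j$ and depends on nothing else, this proves (1).

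(2) By \eqref{e:kernel}, $\mathsf K_\alpha(x,y)=(xy)^{\alpha/2}k(x,y)$, where $k$ is smooth on $[0,\infty)^2$ and $k(x,x)>0$. The reduced Palm measure $\mu_{\alpha,x}$ is determinantal with the symmetric kernel $\mathsf K_\alpha(y,z)-\mathsf K_\alpha(y,x)\mathsf K_\alpha(x,z)/\mathsf K_\alpha(x,x)$ \cite[Theorem 1.7]{ST}. Its intensity is
\[
\rho_x(y)=y^\alpha\{k(y,y)-k(x,y)^2/k(x,x)\},
\]
and its two-point function is at most $\rho_x(y)\rho_x(z)$. Therefore
\[
\int\Big(\sum_j\frac1{|x-y_j|}\Big)^2d\mu_{\alpha,x}
\le\int\frac{\rho_x(y)}{(x-y)^2}\,dy+\Big(\int\frac{\rho_x(y)}{|x-y|}\,dy\Big)^2 .
\]
The expression in braces is smooth, nonnegative and zero for $y=x$. So $\rho_x(y)\le c_ry^\alpha(x-y)^2$ for $x,y\le2r$. For $y>2r$ we use $\rho_x(y)\le\mathsf K_\alpha(y,y)$ and $\int\mathsf K_\alpha(y,y)f(y)\,dy=E[F(\xi)]<\infty$. The right-hand side above is thus bounded for $x\in(0,r]$. Since $\mathsf K_\alpha(x,x)=O(x^\alpha)$ near the origin, the integrability statements follow.

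Finally, choose $r$ such that $g$ is supported in $(0,r)\times\mathsf S$. Condition as in (1), and integrate by parts in each $x_i$. The logarithmic derivative of \eqref{e:dlr} in $x_i$ is $\mathsf d$ evaluated at $x_i$ and the remaining points, which gives the identity.
\end{proof}

\end{document}
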